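\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pres}{\mathrm{P}(\Phi)}
\newcommand{\invAlg}{\mathcal{I}}

\begin{document}

\title[Pressure representation without ergodic theorems]{Pressure representation without ergodic theorems\\in amenable virtually orderable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a Gibbs measure for an absolutely summable potential on a subshift over a countable amenable virtually orderable group, a theorem of Brice\~no (2018) represents the pressure as an integral against a second invariant measure. We give a short proof of that theorem, in its full generality, which uses no ergodic theorem and no Shannon-McMillan-Breiman type theorem. The proof shows that the error in the representation equals the limiting information per site carried by the boundary of the F{\o}lner sets. This one identity gives both the theorem and its converse, and removes the restrictions previously placed on the latter. An example on $\Z^2$ with positive error answers a question of Brice\~no.
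\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The pressure $\Pres$ of a potential $\Phi$ on a subshift $X$ is the exponential growth rate of its partition functions. It is hard to compute from this definition, so one looks for formulas that involve only local quantities. A \emph{pressure representation} is a formula of the type
\begin{equation}
\label{intro}
\Pres = \int (I_\mu + \varphi)\,d\nu,
\end{equation}
where $I_\mu$ is the \emph{information} of one site given its past under a Gibbs measure $\mu$, the function $-\varphi$ is the \emph{local energy}, and $\nu$ is an invariant measure that may be much simpler than $\mu$.

Gamarnik and Katz \cite{GK} obtained such a formula on $\Z^d$, with $\nu$ a point mass, by their \emph{sequential cavity method}. Marcus and Pavlov \cite[Theorem 3.1]{MP} allowed general $\nu$ for nearest-neighbor models satisfying Ruelle's condition (D), provided that the relevant conditional probabilities converge uniformly and stay away from zero; see also \cite{BrT,ABMP}. Brice\~no \cite[Theorem 4.5]{Br} then treated groups $G$ with an amenable ordered subgroup $H$ of finite index, subshifts not necessarily of finite type, and potentials of infinite range. He replaced the two uniform hypotheses by convergence in $L^1_\nu$ and by the requirement that the boundary terms be negligible in mean, and he proved a partial converse. A later version for sofic groups \cite{BrK} assumes strong spatial mixing, so it does not contain this theorem.

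The proof in \cite{Br} computes the limit of the Shannon-McMillan-Breiman (SMB) ratio $-|T_n|^{-1}\log\mu([x_{T_n}])$ twice and compares the answers. One computation uses a Breiman type theorem of Gurevich and Tempelman \cite{GT} and the pointwise ergodic theorem of Lindenstrauss \cite{Li}. The other uses the mean ergodic theorem.

Here we never take the limit of the SMB ratio. At each finite volume we condition on the $H$-invariant sets, which erases all translations. The result is a formula for the pressure that needs no convergence hypothesis (Proposition \ref{uncond}). Subtracting the terms that come from the bulk of the F{\o}lner set leaves a nonnegative remainder, and we arrive at
\begin{equation}
\label{introDefect}
\Pres - \int (I_\mu + \varphi)\,d\nu = \lim_n \frac{\text{mean information at the boundary of $T_n$}}{|T_n|}.
\end{equation}
Both directions of the theorem can be read from Eq. (\ref{introDefect}). The argument is closest to that of Marcus and Pavlov, who integrate against $\nu$ at finite volume and then bound the boundary terms by their positivity hypothesis. All estimates are proved below. Apart from basic measure theory, we quote only a form of H\"older's inequality, and only to check that $\Pres$ is well defined.

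Section \ref{sec2} fixes the setting. Section \ref{sec3} proves the classical estimate for Gibbs measures of cylinders. Section \ref{sec4} proves the main theorem (Theorem \ref{main}). Section \ref{sec5} compares it with earlier work and shows by example that the two sides of Eq. (\ref{introDefect}) can be positive.

\section{Preliminaries: groups, subshifts, and potentials}
\label{sec2}

The definitions in this section are those of \cite{Br}.

\subsection{Ordered subgroups and F{\o}lner sequences}

A sequence $\{A_n\}$ of nonempty finite subsets of a group is {\bf F{\o}lner} if $|gA_n \setminus A_n| = o(|A_n|)$ for each element $g$. In that case, every finite subset $M$ of the group satisfies
\begin{equation}
\label{folner}
|\{g \in A_n : Mg \nsubseteq A_n\}| \leq \sum_{m \in M} |mA_n \setminus A_n| = o(|A_n|).
\end{equation}

Throughout, $G$ is a countable group with unit $e$ and $H$ is a subgroup of finite index. The subgroup has a F{\o}lner sequence $\{F_n\}$ and a total order invariant under right multiplication. Its {\bf past} is $H^- := \{h \in H : h < e\}$, so $h' < h$ if and only if $h' \in H^-h$. We fix a {\bf left transversal} $K$, so that each element of $G$ is uniquely a product $kh$ with $k \in K$ and $h \in H$, and $|K| = [G:H]$.

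The sets $T_n := KF_n$ have size $|K||F_n|$ and form a F{\o}lner sequence for $G$. Indeed, if $g \in G$, $k \in K$, and $gk = k'h$ with $k' \in K$ and $h \in H$, then $|gkF_n \setminus T_n| = |hF_n \setminus F_n| = o(|F_n|)$.

\subsection{Subshifts and invariant measures}

Let $S$ be a finite set, and let $G$ act on $S^G$ by $(g \cdot x)(t) = x(tg)$. We fix a nonempty {\bf $G$-subshift} $X$, i.e., a closed invariant subset of $S^G$. We write $x_T$ for the restriction of $x$ to $T \subseteq G$, and put $X_T := \{x_T : x \in X\}$ and $[w] := \{x \in X : x_T = w\}$ for $w \in S^T$. Then
\begin{equation}
\label{shift}
[(g \cdot x)_T] = g \cdot [x_{Tg}].
\end{equation}

We say that $(X,\{T_n\})$ satisfies {\bf condition (D)} if there are finite sets $\hat{T}_n \supseteq T_n$, with $|\hat{T}_n \setminus T_n| = o(|T_n|)$, such that for any $x,y \in X$ some point of $X$ agrees with $x$ on $T_n$ and with $y$ off $\hat{T}_n$.

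Let $\nu$ be an $H$-invariant Borel probability measure on $X$, let $\|\cdot\|_\nu$ be the norm of $L^1_\nu$, and let $\invAlg_H$ be the $\sigma$-algebra of $H$-invariant Borel sets. Abbreviate $\E[u] := \E_\nu[u \mid \invAlg_H]$. The operator $\E$ is a positive contraction of $L^1_\nu$ that preserves integrals. Moreover,
\begin{equation}
\label{erase}
\E[u \circ h] = \E[u] \qquad \text{for } h \in H,
\end{equation}
because $x \mapsto u(h \cdot x)$ and $u$ have the same integral over every set in $\invAlg_H$.

\subsection{Potentials and Gibbs measures}

A {\bf potential} $\Phi$ assigns to each nonempty finite $M \subseteq G$ a function $\Phi_M : X \to \mathbb{R}$ that depends only on $x_M$, in such a way that
\[
\Phi_{Mg}(x) = \Phi_M(g \cdot x) \qquad \text{and} \qquad \|\Phi\| := \sum_{M \ni e} \|\Phi_M\|_\infty < \infty.
\]
For finite $T \subseteq G$, define
\begin{align*}
\varphi(x) &:= -\sum_{M \ni e} |M|^{-1}\Phi_M(x), & \varphi_T(x) &:= \sum_{g \in T} \varphi(g \cdot x), \\
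E(x_T) &:= \sum_{M \subseteq T} \Phi_M(x), & Z(T) &:= \sum_{w \in X_T} e^{-E(w)}, \\
U_T(x) &:= \sum_{M \cap T \neq \emptyset} \Phi_M(x), & Z(T \mid y) &:= \sum_{z \in [y_{T^{\rm c}}]} e^{-U_T(z)}.
\end{align*}
A {\bf Gibbs measure} is a $G$-invariant Borel probability measure $\mu$ on $X$ with the following property: for each finite $T$ and $\mu$-a.e. $y$, the conditional law given $y_{T^{\rm c}}$ assigns mass $e^{-U_T(z)}/Z(T \mid y)$ to each point $z$ of the finite set $[y_{T^{\rm c}}]$.

The {\bf pressure} is $\Pres := \lim_n |A_n|^{-1}\log Z(A_n)$, where $\{A_n\}$ is any F{\o}lner sequence for $G$. Lemma \ref{exists} justifies this definition.

\section{Pressure and the measure of cylinders}
\label{sec3}

The results of this section are known. The estimates go back to Ruelle \cite{Ru} for $\Z^d$, and in the present setting they are due to Gurevich and Tempelman (see \cite{GT} and \cite[Lemmas 2.2 and 3.8]{Br}). We prove them using a single error term,
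\[
\delta(T) := \sum_{M \cap T \neq \emptyset,\ M \nsubseteq T} \|\Phi_M\|_\infty.
\]

\subsection{Energy and pressure}

\begin{lemma}
\label{energy}
For finite $T \subseteq G$ and $x \in X$, we have $|E(x_T) + \varphi_T(x)| \leq \delta(T)$. If $\{A_n\}$ is F{\o}lner for $G$, then $\delta(A_n) = o(|A_n|)$.
\end{lemma}

\begin{proof}
The first claim follows from $-\varphi_T = \sum_M \frac{|M \cap T|}{|M|}\Phi_M$. For the second, every finite set meeting $A_n$ has the form $Mg$ with $M \ni e$ and $g \in A_n$, so
\[
\frac{\delta(A_n)}{|A_n|} \leq \sum_{M \ni e} \|\Phi_M\|_\infty \frac{|\{g \in A_n : Mg \nsubseteq A_n\}|}{|A_n|}.
\]
This tends to $0$ by Eq. (\ref{folner}) and dominated convergence.
\end{proof}

A reader who takes the existence of the pressure for granted can skip the next lemma. Its proof is the \emph{infimum rule} argument of \cite{DFR} (see \cite{BBBB} for pressure). We use Finner's form of H\"older's inequality \cite{Fi}: if finitely many nonempty subsets $B_j$ of a finite set $B$, with repetitions allowed, cover each point of $B$ exactly $k \geq 1$ times, and $u_j : S^{B_j} \to [0,\infty)$, then
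\begin{equation}
\label{holder}
\sum_{w \in S^B} \prod_j u_j(w_{B_j})^{1/k} \leq \prod_j \Big(\sum_{v \in S^{B_j}} u_j(v)\Big)^{1/k}.
\end{equation}

\begin{lemma}
\label{exists}
The limit defining $\Pres$ exists, is finite, and is the same for all F{\o}lner sequences.
\end{lemma}

\begin{proof}
Let $\psi_T := \varphi_T + |T|\|\Phi\|$, which is nonnegative and increasing in $T$. For $w \in S^T$ let $u_T(w) := \max_{[w]} e^{\psi_T}$, with $\max \emptyset = 0$, and let $W(T) := \sum_w u_T(w)$. Then $W \geq 1$, $W$ is increasing in $T$, and $W(Tg) = W(T)$. By Lemma \ref{energy}, $\log W(T)$ is within $\delta(T)$ of $\log Z(T) + |T|\|\Phi\|$, so it is enough to prove the claim for $W$ in place of $Z$.

Let $A,B \subseteq G$ be finite and nonempty. The sets $B \cap Ag$, for $g \in A^{-1}B$, cover each point of $B$ exactly $|A|$ times. Hence $u_B(w) \leq \prod_g u_{B \cap Ag}(w_{B \cap Ag})^{1/|A|}$, and Eq. (\ref{holder}) gives
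\[
\log W(B) \leq |A|^{-1}\sum_{g \in A^{-1}B} \log W(B \cap Ag) \leq |A^{-1}B|\,\frac{\log W(A)}{|A|}.
\]
Take $B = A_n$ F{\o}lner. Since $|A^{-1}A_n|/|A_n| \to 1$ for every $A$, the ratio $|A_n|^{-1}\log W(A_n)$ converges to $\inf_A |A|^{-1}\log W(A)$.
\end{proof}

\subsection{A uniform estimate}

For the rest of the paper, $(X,\{T_n\})$ satisfies condition (D) and $\mu$ is a Gibbs measure.

\begin{lemma}
\label{cylinder}
Every cylinder $[x_{T_n}]$ with $x \in X$ has positive measure, and uniformly over $x \in X$,
\[
-\log\mu([x_{T_n}]) + \varphi_{T_n}(x) = |T_n|\Pres + o(|T_n|).
\]
\end{lemma}

\begin{proof}
Write $T = T_n$ and $\hat{T} = \hat{T}_n$. Conditioning on the complement of $\hat{T}$ gives
\[
\mu([x_T]) = \int Z(\hat{T} \mid y)^{-1} \sum_{z \in [x_T] \cap [y_{\hat{T}^{\rm c}}]} e^{-U_{\hat{T}}(z)}\,d\mu(y).
\]
The sum has at least one term, by condition (D), and at most $|S|^{|\hat{T} \setminus T|}$ terms. In each of them $|U_{\hat{T}}(z) - E(x_T)| \leq \delta(T) + \|\Phi\||\hat{T} \setminus T|$, since a set $M$ that contributes to this difference is counted in $\delta(T)$ or meets $\hat{T} \setminus T$. Therefore
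\[
e^{-r_n}\,c\,e^{-E(x_T)} \leq \mu([x_T]) \leq e^{r_n}\,c\,e^{-E(x_T)},
\]
where $r_n := \delta(T) + (\|\Phi\| + \log|S|)|\hat{T} \setminus T|$, and $c := \int Z(\hat{T} \mid y)^{-1}d\mu(y) \in (0,\infty)$ does not depend on $x$. Summing over $X_T$ shows that $|\log c + \log Z(T)| \leq r_n$. By Lemma \ref{energy},
\[
\left|-\log\mu([x_T]) + \varphi_T(x) - \log Z(T)\right| \leq 3r_n = o(|T_n|). \qedhere
\]
\end{proof}

\section{Pressure representation theorem}
\label{sec4}

We first express the pressure through an average of information functions, with no further hypothesis. We then separate the bulk of this average from its boundary.

Fix a partition $K = L_1 \sqcup \cdots \sqcup L_\ell$ into nonempty sets, and let $K_i := L_1 \sqcup \cdots \sqcup L_i$, with $K_0 := \emptyset$. For $1 \leq i \leq \ell$ and $h \in F_n$, put
\[
G^-_i := L_iH^- \sqcup K_{i-1}H, \qquad T^-_{n,h}(i) := T_nh^{-1} \cap G^-_i.
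\]
Define the {\bf information functions} and their average by
\[
I^i_{n,h}(x) := -\log\mu\big([x_{L_i}] \bigm| [x_{T^-_{n,h}(i)}]\big), \qquad \bar{I}_n := |F_n|^{-1}\sum_{h \in F_n}\sum_{i=1}^{\ell} I^i_{n,h}.
\]
Both $L_i$ and $T^-_{n,h}(i)$ lie in $T_nh^{-1}$. By Lemma \ref{cylinder} and the invariance of $\mu$, the function $I^i_{n,h}$ is therefore defined on all of $X$, bounded, and nonnegative.

\subsection{A representation at finite volume}

\begin{proposition}
\label{uncond}
As $n \to \infty$, $\E[\bar{I}_n + \varphi_K] \to |K|\Pres$ in $L^\infty_\nu$.
\end{proposition}

\begin{proof}
The blocks $L_ih$, with $1 \leq i \leq \ell$ and $h \in F_n$, partition $T_n$. Order them first by $i$ and then by $h$. The union of the blocks preceding $L_ih$ is
\[
K_{i-1}F_n \sqcup L_i(F_n \cap H^-h) = T^-_{n,h}(i)\,h.
\]
By Eq. (\ref{shift}) and the invariance of $\mu$, the conditional probability of $x$ on $L_ih$, given $x$ on this union, is $\exp[-I^i_{n,h}(h \cdot x)]$. The product of these probabilities is $\mu([x_{T_n}])$. Also $\varphi_{T_n}(x) = \sum_{h \in F_n}\varphi_K(h \cdot x)$. So Lemma \ref{cylinder} says that
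\[
|F_n|^{-1}\sum_{h \in F_n}\Big(\sum_{i=1}^{\ell} I^i_{n,h} + \varphi_K\Big)(h \cdot x) \longrightarrow |K|\Pres
\]
uniformly over $x \in X$. Apply $\E$ and use Eq. (\ref{erase}).
\end{proof}

\subsection{Bulk and boundary}

For $h \in F_n$ and $h' \in F_{n'}$, write $(n,h) \succcurlyeq (n',h')$ if $n \geq n'$ and $T^-_{n,h}(i) \supseteq T^-_{n',h'}(i)$ for all $i$. The convergence hypothesis of \cite{Br} is the following.
\begin{enumerate}
\item[(C)] There are $f_1,\dots,f_\ell \in L^1_\nu$ such that, for each $m \geq 1$, some pair $(n_m,h_m)$ satisfies $\|I^i_{n,h} - f_i\|_\nu < 1/m$ for all $i$ and all $(n,h) \succcurlyeq (n_m,h_m)$.
\end{enumerate}
Assuming (C), call a sequence of sets $F_{n,\nu} \subseteq F_n$ a {\bf bulk} if
\begin{equation}
\label{bulk}
\frac{|F_{n,\nu}|}{|F_n|} \to 1 \qquad \text{and} \qquad \epsilon_n := \max_{h \in F_{n,\nu}} \max_i \|I^i_{n,h} - f_i\|_\nu \to 0.
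\end{equation}

A bulk exists. Indeed, let $F_n^m := \{h \in F_n : F_{n_m}h_m^{-1}h \subseteq F_n\}$. For fixed $m$, Eq. (\ref{folner}) gives $|F^m_n|/|F_n| \to 1$. If $n \geq n_m$ and $h \in F_n^m$, then $(n,h) \succcurlyeq (n_m,h_m)$. So $F_{n,\nu} := F_n^{m(n)}$ is a bulk when $m(n) \to \infty$ slowly enough. This is the choice made in \cite{Br}, but any bulk will do.

\subsection{Main theorem}

\begin{theorem}
\label{main}
Let the following be given:
\begin{itemize}
\item a countable group $G$ with an amenable right-ordered subgroup $H$ of finite index,
\item a left transversal $K = L_1 \sqcup \cdots \sqcup L_\ell$ and a F{\o}lner sequence $\{F_n\}$ for $H$,
\item a nonempty $G$-subshift $X$ such that $(X,\{KF_n\})$ satisfies condition (D),
\item an absolutely summable potential $\Phi$ with a Gibbs measure $\mu$, and
\item an $H$-invariant probability measure $\nu$ on $X$ for which {\rm (C)} holds, and a bulk $\{F_{n,\nu}\}$.
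\end{itemize}
Put $f := f_1 + \cdots + f_\ell$ and
\[
b^i_n := |F_n|^{-1}\sum_{h \in F_n \setminus F_{n,\nu}} \|I^i_{n,h}\|_\nu, \qquad \Delta := \Pres - \frac{1}{[G:H]}\,\E_\nu[f + \varphi_K \mid \invAlg_H].
\]
Then
\begin{equation}
\label{defect}
\Delta \geq 0 \quad \nu\text{-a.e.} \qquad \text{and} \qquad \int \Delta\,d\nu = \frac{1}{[G:H]}\lim_n \sum_{i=1}^{\ell} b^i_n.
\end{equation}
In particular, the following are equivalent:
\begin{enumerate}
\item[(a)] $b^i_n \to 0$ for all $1 \leq i \leq \ell$;
\item[(b)] $\Pres = [G:H]^{-1}\int (f + \varphi_K)\,d\nu$;
\item[(c)] $\Pres = [G:H]^{-1}\,\E_\nu[f + \varphi_K \mid \invAlg_H]$ holds $\nu$-a.e.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\bar{I}_n = J_n + R_n$, where $J_n$ collects the terms with $h \in F_{n,\nu}$ and $R_n$ the others. By Eq. (\ref{bulk}),
\[
\|J_n - f\|_\nu \leq \ell\epsilon_n + \frac{|F_n \setminus F_{n,\nu}|}{|F_n|}\|f\|_\nu \longrightarrow 0.
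\]
Hence, by Proposition \ref{uncond},
\[
\E[R_n] = \E[\bar{I}_n + \varphi_K] - \E[J_n + \varphi_K] \longrightarrow [G:H]\,\Delta \qquad \text{in } L^1_\nu.
\]
Information functions are nonnegative, so $\E[R_n] \geq 0$ and $\int \E[R_n]\,d\nu = \sum_i b^i_n$. This proves Eq. (\ref{defect}). It follows that each of (a), (b), and (c) is equivalent to $\int \Delta\,d\nu = 0$.
\end{proof}

\begin{remark}
In \cite{Br}, our $I^i_{n,h}$ and $f_i$ are written $I_\mu(L_i \vert T^-_{n,h}(i))$ and $I_{\mu,\nu}(L_i \vert G^-_i)$. Theorem 4.5 there asserts that (a) implies (b) and (c), that (a) and (c) are equivalent if $\ell = 1$, and that (a) and (b) are equivalent if $\ell = 1$ and $\nu$ is ergodic. Theorem \ref{main} contains all three assertions.

The two equivalences are printed in \cite{Br} without the factor $[G:H]^{-1}$. This is a misprint. For $G = \Z$, $H = 2\Z$, $\ell = 1$, and $\Phi = 0$ on $\{0,1\}^{\Z}$, every information function equals $2\log 2$, while $\Pres = \log 2$.
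\end{remark}

\section{Discussion}
\label{sec5}

\subsection{Comparison with earlier proofs}

We share with \cite{Br} the estimates of Section \ref{sec3}, which are quoted there, and the ordering of blocks in Proposition \ref{uncond}, which builds on \cite{GK,HL}. The difference is in the passage to the limit.

In \cite{Br}, the information functions stay composed with translations, and one must prove that the resulting averages converge. This takes the pointwise ergodic theorem along a tempered subsequence (Corollaries 3.9 and 3.10 there), the mean ergodic theorem (Proposition 4.1), and two comparisons of limits (Propositions 4.2 and 4.4). It is remarked in \cite{Br} that the pointwise step can be avoided, but the argument would still need the mean ergodic theorem and the convergence of the SMB ratio. In our proof, Eq. (\ref{erase}) and a triangle inequality replace these steps, and the converse needs no separate argument.

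The conclusion is also stronger. The converse holds for all $\ell$ and without ergodicity. The sum $\sum_i b_n^i$ always converges, to a limit independent of the bulk. Finally, (C) alone gives the inequality
\[
\Pres \geq [G:H]^{-1}\int (f + \varphi_K)\,d\nu.
\]

\subsection{The boundary hypothesis is not redundant}

Question 4.1 of \cite{Br} asks whether (a) can fail when the other hypotheses hold. It can, even for a nearest-neighbor potential. This example plays no part in the proof above.

Let $G = H = \Z^2$, $K = \{(0,0)\}$, $\ell = 1$, and $F_n = [1,n]^2$. Order the sites $(s,t)$ first by the row $t$ and then by $s$. Let the rows of $\omega \in \{0,1,2\}^{\Z^2}$ be independent stationary Markov chains with uniform marginals and transition matrix
\[
Q = \frac{1}{3}\begin{pmatrix} 1 & 0 & 2 \\ 0 & 2 & 1 \\ 2 & 1 & 0 \end{pmatrix}.
\]
A stretch of a row that avoids the state $2$ is constant. So the probability of avoiding $2$ at $m \geq 1$ consecutive sites is $a_m = 3^{-m}(1 + 2^{m-1})$. Recode $\omega$ injectively as
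\[
x(s,t) := \big(\omega(s,t),\ 1_{\{\omega(s,t+1) = 2\}}\big).
\]
Let $X$ consist of the recodings of all $\omega$ whose horizontal transitions have positive probability, and let $\mu$ be the law of $x$. On the horizontal edge $M = \{(s,t),(s+1,t)\}$ put $\Phi_M(x) := -\log Q(\omega(s,t),\omega(s+1,t))$, and put $\Phi_M := 0$ for all other $M$.

\emph{The measure $\mu$ is Gibbs.} Given $\omega_{T^{\rm c}}$, the law of $\omega_T$ is proportional to $e^{-U_T}$ on the admissible fillings. Conditioning further on $x_{T^{\rm c}}$ only restricts the set of fillings, and so preserves this proportionality.

\emph{Condition {\rm (D)} holds} with $\hat{T}_n = [0,n+1]^2$. All entries of $Q^2$ are positive. Hence any admissible $\omega$ on $[1,n] \times [1,n+1]$ can be joined to any admissible $\omega'$ off $[0,n+1] \times [1,n+1]$ by filling in the two remaining columns.

\emph{Condition {\rm (C)} holds} for the point mass $\nu$ at the recoding $x^*$ of $\omega \equiv 0$. Let $h = (s,t) \in F_n$ with $s,t \geq 2$, and condition on $x = x^*$ at the sites of $F_n$ before $h$. Row $t$ of $\omega$ then avoids $2$ on $[1,n]$ and has $\omega(1,t) = 0$, so $\omega(s,t) = 0$ is forced. About row $t+1$ we know only that it avoids $2$ on $[1,s-1]$. Thus
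\[
I^1_{n,h}(x^*) = \log(a_{s-1}/a_s),
\]
which tends to $\log(3/2)$ as $s \to \infty$. For $m \geq 2$, the relation $(n,h) \succcurlyeq (m,(m,m))$ forces $s,t \geq m$. So (C) holds with $f = \log(3/2)$.

Finally, $\varphi(x^*) = -\log 3$ and $\mu([x^*_{F_n}]) = 3^{-n^2}a_n$, so Lemma \ref{cylinder} gives $\Pres = 0$. By Eq. (\ref{defect}),
\[
\lim_n b^1_n = 0 - \big(\log(3/2) - \log 3\big) = \log 2.
\]
Thus (a) fails, and so does the representation. The missing information sits at the first site of each row after the first, which decides between the words $0^n$ and $1^n$, with odds $1 : 2^{n-1}$.

\begin{thebibliography}{99}

\bibitem{ABMP}
S. Adams, R. Brice\~no, B. Marcus, and R. Pavlov, \emph{Representation and poly-time approximation for pressure of $\Z^2$ lattice models in the non-uniqueness region}, J. Stat. Phys. \textbf{162} (2016); arXiv:1508.06590.

\bibitem{BBBB}
E. R. Beltr\'an, R. Bissacot, L. Borsato, and R. Brice\~no, \emph{Thermodynamic formalism for amenable groups and countable state spaces}, arXiv:2302.05557.

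\bibitem{BrT}
R. Brice\~no, \emph{The topological strong spatial mixing property and new conditions for pressure approximation}, Ergodic Theory Dynam. Systems \textbf{38} (2018); arXiv:1411.2289.

\bibitem{Br}
R. Brice\~no, \emph{An SMB approach for pressure representation in amenable virtually orderable groups}, arXiv:1803.04806. Statement numbers refer to the arXiv version.

\bibitem{BrK}
R. Brice\~no, \emph{Kieffer-Pinsker type formulas for Gibbs measures on sofic groups}, arXiv:2108.06053.

\bibitem{DFR}
T. Downarowicz, B. Frej, and P.-P. Romagnoli, \emph{Shearer's inequality and infimum rule for Shannon entropy and topological entropy}, arXiv:1502.07459.

\bibitem{Fi}
H. Finner, \emph{A generalization of H\"older's inequality and some probability inequalities}, Ann. Probab. \textbf{20} (1992), 1893--1901.

\bibitem{GK}
D. Gamarnik and D. Katz, \emph{Sequential cavity method for computing free energy and surface pressure}, J. Stat. Phys. \textbf{137} (2009); arXiv:0807.1551.

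\bibitem{GT}
B. M. Gurevich and A. A. Tempelman, \emph{A Breiman type theorem for Gibbs measures}, J. Dyn. Control Syst. \textbf{13} (2007).

\bibitem{HL}
T. Helvik and K. Lindgren, \emph{Expressing the entropy of lattice systems as sums of conditional entropies}, J. Stat. Phys. \textbf{155} (2014).

\bibitem{Li}
E. Lindenstrauss, \emph{Pointwise theorems for amenable groups}, Invent. Math. \textbf{146} (2001), 259--295.

\bibitem{MP}
B. Marcus and R. Pavlov, \emph{An integral representation for topological pressure in terms of conditional probabilities}, Israel J. Math. \textbf{207} (2015); arXiv:1309.1873.

\bibitem{Ru}
D. Ruelle, \emph{Thermodynamic Formalism}, 2nd ed., Cambridge University Press, 2004.

\end{thebibliography}

\end{document}
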